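\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\so}{\sigma_1}
\newcommand{\st}{\sigma_3}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}{\Large\bf Matrix superpotentials from a single eigenvector}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Nikitin--Karadzhov classification of shape
invariant superpotentials $W_k=kQ+\frac1kR+P$, in which $Q$ is a real function
of $x$ and $P$, $R$ are hermitian matrix functions of any dimension. If $v$ is
an eigenvector of $P$, then $v$ and $Rv$ span an invariant subspace, so an
irreducible superpotential has dimension one or two. In dimension two it is
then determined by taking a trace.

The five matrix superpotentials are obtained together, as one formula. The
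same formula shows the dual shape invariance of three of them.
\end{abstract}

\section{Introduction}

In supersymmetric quantum mechanics \cite{Witten} a spectral problem can be
solved algebraically when its potential is shape invariant \cite{Gen}. The
classical scalar examples are tabulated in \cite{Khare}. Their superpotentials
contain terms linear and inverse in the variable parameter, an ansatz which
goes back to Infeld and Hull \cite{IH}, see also \cite{CR}.

The best known matrix example is the Pron'ko--Stroganov (PS) model of a neutron
in the field of a straight current \cite{Pron}, whose supersymmetry was studied
in papers \cite{Vor} and \cite{Gol}. In paper \cite{NK} Nikitin and Karadzhov
classified all hermitian superpotentials with the same dependence on the
parameter, assuming that the linear term is a multiple of the unit matrix.
Their main theorem says that such a superpotential decomposes into known scalar
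ones and $2\times2$ blocks of five types.

The proof in \cite{NK} puts $R$ into canonical form, solves block equations for
$P$, applies the singular value decomposition to a rectangular block and then
permutes rows and columns. The subsequent papers \cite{NK2}, \cite{K1} and
\cite{K2} deal with non-scalar linear terms. For the theorem itself they refer
to \cite{NK}, as does the survey \cite{N}, and we know of no other proof.

In the present paper this whole reduction is replaced by one line of
identities, equation (\ref{plane}) below, and a trace. The determining
equations from which we start are due to \cite{NK}; we derive them again, so
that nothing from that paper is assumed. The device of generating an invariant
plane from one eigenvector is classical. It is the usual way to prove Jordan's
lemma on two subspaces \cite{Jordan} and to find the representations of the
Clifford algebra with two generators. Our point is that it applies directly to
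the determining equations, before they are solved or split into cases.

\section{The PS superpotential}

The argument is suggested by the PS model. Its radial potential
$\kappa(\kappa-\st)/x^2+\so/x$, where $\so$ and $\st$ are Pauli matrices,
differs by a constant from $W_k^2-W_k'$ with
\[
W_k=-\frac kx+\frac{\st}{2x}-\frac{\so}{2k},\qquad k=\kappa+\frac12 .
\]
Here $P=\st/(2x)$ depends on $x$ but its eigenvectors do not, and $R=-\so/2$
interchanges the two eigenspaces. We will see that shape invariance forces
essentially this picture in every dimension.

\section{Shape invariant matrix superpotentials}\label{problem}

Let $x$ range over an open interval and let
\begin{equation}\label{SP}
W_k=kQ+\frac1kR+P,
\end{equation}
where $Q(x)$ is a real function and $P(x)$, $R(x)$ are hermitian $n\times n$
matrices, all of them differentiable. Scalars are identified with multiples of
the unit matrix. The potential $W_k^2-W_k'$ is shape invariant if
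\begin{equation}\label{SI}
W_k^2+W_k'=W_{k+\alpha}^2-W_{k+\alpha}'+C_k
\end{equation}
with real constants $\alpha$ and $C_k$. In \cite{NK} this is required along a
sufficiently long chain $k,k+\alpha,k+2\alpha,\dots$. For $\alpha\ne0$ we need
it only for some six values of $k$ different from $0$ and $-\alpha$.

If $\alpha=0$ then $k$ stays fixed and (\ref{SI}) reads $2W_k'=C_k$. Hence
$W_k-\frac12C_kx$ is a constant hermitian matrix, and diagonalizing it gives a
direct sum of shifted oscillators. If $\alpha\neq0$ we replace $(k,Q,R)$ by
$(k/\alpha,\alpha Q,R/\alpha)$. So from now on $\alpha=1$, and the theorem to
be proved is as follows.

\medskip
{\it Let superpotential (\ref{SP}) satisfy (\ref{SI}). Then $Q=-f'/f$, where
$f$ is a real solution without zeros of
\begin{equation}\label{f}
f''=\ve f,\qquad \ve=\mathrm{const},
\end{equation}
and a unitary transformation independent of $x$ and $k$ makes $W_k$ a direct
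sum of blocks of dimension one or two. Each block either does not depend on
$x$ or has one of the forms
\begin{gather}
W_k=-k\frac{f'}f+\frac gf,\qquad g'=bf,\label{S1}\\
W_k=-k\frac{f'}f+\frac\omega k,\label{S2}\\
W_k=-k\frac{f'}f+\frac\mu f\,\st+\frac\omega k\,\so,\qquad \mu>0,\ \omega>0,
\label{M}
\end{gather}
with real constants $b,\mu,\omega$ and a real function $g$. Conversely,
(\ref{S1})--(\ref{M}) are irreducible and shape invariant for every such $f$.}
\medskip

The blocks independent of $x$ will be found as well; their potentials are
constant scalars. In section \ref{list} we check that (\ref{S1}) and (\ref{S2})
give the known scalar list and (\ref{M}) gives the five superpotentials of
\cite{NK}.

\section{Irreducible superpotentials}\label{proof}

If a subspace is invariant under all the hermitian matrices $P(x)$ and $R(x)$,
so is its orthogonal complement, and (\ref{SI}) holds on both. We may therefore
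suppose that $W_k$ is irreducible, i.e., that $0$ and $\mathbb C^n$ are the
only such subspaces.

Let us first derive the determining equations. Put $f=\exp(-\int Q\,dx)$, the
standard substitution for a Riccati equation, so that $Q'-Q^2=-f''/f$ and
$P'-QP=(fP)'/f$. Writing $\{P,R\}=PR+RP$ we have
\[
W_k^2=k^2Q^2+2kQP+(P^2+2QR)+\frac1k\{P,R\}+\frac1{k^2}R^2 .
\]
With $A=2k+1$ and $B=k(k+1)$, condition (\ref{SI}) multiplied by $B^2$ becomes
\begin{equation}\label{poly}
-AB^2\frac{f''}f+2B^2\frac{(fP)'}f+AB\,R'+B\,\{P,R\}+A\,R^2=B^2C_k .
\end{equation}
Read this in the vector space of matrix functions of $x$ modulo constant
scalars. There the left side is a polynomial in $k$ of degree at most five with
six roots, so it is zero. The polynomials $AB^2,B^2,AB,B,A$ have different
degrees, hence each of the five functions they multiply is a constant scalar:
\begin{equation}\label{det}
f''=\ve f,\quad (fP)'=bf,\quad R'=\rho,\quad \{P,R\}=c,\quad R^2=d .
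\end{equation}
Moreover $2\rho^2=(R^2)''=0$, so $R$ is constant.

Let us show that $n\le2$. Fix a point $x_0$ and an eigenvector $v$ of $P(x_0)$.
By (\ref{det}) the matrix $fP$ differs from its value at $x_0$ by a scalar
function, so $v$ is an eigenvector of every $P(x)$, say with eigenvalue $p(x)$.
Put $w=Rv$. The last two equations in (\ref{det}) give
\begin{equation}\label{plane}
Pv=pv,\qquad Pw=cv-pw,\qquad Rv=w,\qquad Rw=dv .
\end{equation}
Thus the constant vectors $v$ and $w$ span an invariant subspace, which must be
the whole space.

Let $n=2$. Then $v,w$ is a basis, and (\ref{plane}) shows that
$\tr P=\tr R=0$. The trace of $(fP)'=bf$ gives $b=0$, so $fP$ is a constant
traceless hermitian matrix. In an orthonormal basis of its eigenvectors, with a
suitable order and suitable phases,
\[
P=\frac\mu f\,\st,\qquad R=\omega\so+\tau\st,\qquad \mu\ge0,\ \omega\ge0,\
\tau\in\mathbb R .
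\]
This pair has no common eigenvector, i.e., is irreducible, exactly when
$\mu\omega\ne0$. Finally, $\{P,R\}=2\mu\tau/f$ has to be constant. Either
$\tau=0$, which is (\ref{M}), or $f$ is constant and $W_k$ does not depend on
$x$. In the latter case $Q=0$, so $W_k$ is traceless and its potential $W_k^2$
is a constant scalar.

Let $n=1$. If $R=0$ we have (\ref{S1}) with $g=fP$. If $R\neq0$ then
$P=c/(2R)$ is constant. Either $P=0$, which is (\ref{S2}), or $Q=-b/P$ is
constant too and $W_k$ does not depend on $x$.

Conversely, all the superpotentials obtained satisfy (\ref{det}), and so by
(\ref{poly}) they satisfy (\ref{SI}) for every $k\ne0,-1$. Thus the theorem is
proved.

\section{Explicit superpotentials and potentials}\label{list}

Up to a translation of $x$ and a constant factor, the nonzero real solutions of
(\ref{f}) are $f=1$ and
\begin{equation}\label{five}
f=x,\qquad \frac{e^{\lambda x}}\lambda,\qquad \frac{\cos\lambda x}\lambda,
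\qquad \frac{\sinh\lambda x}\lambda,\qquad \frac{\cosh\lambda x}\lambda,
\end{equation}
with real $\lambda\neq0$. The factor is absorbed into $g$ or $\mu$. Its sign
does not matter, because conjugation of (\ref{M}) by $\so$ reverses the sign of
$\mu$. For $f=1$ superpotential (\ref{M}) is independent of $x$, while
functions (\ref{five}) give in turn
\begin{gather}
W_k=\frac{\mu\st-k}x+\frac\omega k\so,\label{W1}\\
W_k=\lambda\left(-k+\mu e^{-\lambda x}\st\right)+\frac\omega k\so,\label{W2}\\
W_k=\lambda\left(k\tan\lambda x+\mu\sec\lambda x\,\st\right)
+\frac\omega k\so,\label{W3}\\
W_k=\lambda\left(-k\coth\lambda x+\mu\csch\lambda x\,\st\right)
+\frac\omega k\so,\label{W4}\\
W_k=\lambda\left(-k\tanh\lambda x+\mu\sech\lambda x\,\st\right)
+\frac\omega k\so.\label{W5}
\end{gather}

These are the five superpotentials of \cite{NK}. To pass to the notation used
there, replace $(k,\mu,\omega)$ by $(\kappa+\frac12,\mu+\frac12,\frac\omega2)$
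in (\ref{W1}) and by $(\kappa,\mu,|\lambda|\omega)$ in
(\ref{W2})--(\ref{W5}). Then conjugate, where needed, by $\so$, $\st$ or
$(\so+\st)/\sqrt2$. These matrices respectively reverse the sign of $\mu$,
reverse the sign of $\omega$, and interchange $\so$ with $\st$.

The scalar blocks are read off in the same way. For $\ve\ne0$ we have
$g=bf'/\ve+\mu$ with a real constant $\mu$, so (\ref{S1}) becomes
$(\mu-kf')/f$ after a shift of $k$. For $f=1$ and $f=x$ it equals $bx+\mu$ and
$\frac12bx+(\mu-k)/x$ respectively. Together with (\ref{S2}) this gives the ten
families of \cite{Khare}:
\begin{center}
\begin{tabular}{lll}
\hline
$f$, up to a factor & superpotential (\ref{S1}) & superpotential (\ref{S2})\\
\hline
$1$ & shifted oscillator & independent of $x$\\
$x$ & radial oscillator & Coulomb\\
$e^{\lambda x}$ & Morse & independent of $x$\\
$\cos\lambda x$ & Scarf I & Rosen--Morse I\\
$\sinh\lambda x$ & generalized P\"oschl--Teller & Eckart\\
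$\cosh\lambda x$ & Scarf II & Rosen--Morse II\\
\hline
\end{tabular}
\end{center}

The five matrix potentials can also be calculated at once. By (\ref{f}) the
quantity $\delta=f'^2-\ve f^2$ is constant; for functions (\ref{five}) it equals
$1,0,1,1,-1$. Squaring and differentiating (\ref{M}) we find, for any real
$\mu$,
\begin{equation}\label{pair}
W_k^2-W_k'=\hat V_{k,\mu}+\ve k^2+\frac{\omega^2}{k^2},\qquad
W_k^2+W_k'=\hat V_{k+1,\mu}+\ve k^2+\frac{\omega^2}{k^2},
\end{equation}
where
\begin{equation}\label{V}
\hat V_{k,\mu}=\frac{\delta k(k-1)+\mu^2-(2k-1)\mu f'\st}{f^2}
-2\omega\frac{f'}f\,\so .
\end{equation}

\section{Dual shape invariance}

It was observed in \cite{NK} that three of the five potentials are shape
invariant in $\mu$ as well as in $k$. They are the ones with $\delta=1$,
generated by (\ref{W1}), (\ref{W3}) and (\ref{W4}). Indeed, for $\delta=1$ and
$j=k-\frac12$ the numerator in (\ref{V}) is
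\[
j^2+\mu^2-\tfrac14-2j\mu f'\st ,
\]
which is symmetric in $j$ and $\mu$. Interchanging these parameters in
(\ref{M}) gives
\[
\widetilde W=-\left(\mu+\tfrac12\right)\frac{f'}f+\frac{k-\frac12}f\,\st
+\frac\omega{\mu+\frac12}\,\so .
\]
By (\ref{pair}), $\widetilde W^2-\widetilde W'$ and
$\widetilde W^2+\widetilde W'$ equal $\hat V_{k,\mu}$ and $\hat V_{k,\mu+1}$ up
to an additive constant.

\section{Discussion}

We have proved the classification theorem of \cite{NK} for matrices of
arbitrary dimension. The two proofs share equations (\ref{det}) and differ in
what follows them. In \cite{NK} one separates the cases of zero, scalar and
indefinite $R$, splits $P$ into parts commuting and anticommuting with $R$, and
removes the constants $b$ and $c$ by means of block equations. Only then is
there a pair of constant anticommuting matrices to which the singular value
decomposition and the permutation can be applied. Relations (\ref{plane}) hold
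for all values of $b$, $c$ and $d$, so none of these steps is needed. The
dimension is bounded first, and the constants are removed afterwards by a
$2\times2$ calculation.

One degenerate case deserves a comment. The $2\times2$ solutions with $Q=0$,
namely $W_k=\mu\st+(\omega\so+\tau\st)/k$, are discarded in \cite{NK} as
reducible. They can be diagonalized for each $k$, but for $\mu\omega\ne0$ not
for all $k$ simultaneously. This is why our statement allows $2\times2$ blocks
independent of $x$. They describe free motion and add nothing to the list of
potentials.

Let us note that hermiticity was not used in deriving (\ref{det}) and
(\ref{plane}). Hence the bound $n\le2$ also holds for complex $Q$ and $C_k$ and
for arbitrary complex matrices $P$, $R$ without a common nontrivial invariant
subspace. On the other hand, it is essential that $Q$ be scalar, since
otherwise there are irreducible superpotentials of higher dimension
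\cite{NK2}, \cite{K1}, \cite{K2}.

The spectra and bound states of potentials (\ref{V}) are studied in \cite{NK}
as an application of the classification. They play no part in its proof and
have not been reconsidered here.

\end{document}
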